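\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\,d\nu}
\newcommand{\dw}{\,d\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title[Optimal dimensional dependence in $\sigma_2$-stability]{Stability of the $\sigma_2$-curvature inequality with optimal dimensional dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frank and Peteranderl proved, by compactness, a stability estimate for the sharp $\sigma_2$-curvature inequality on $\Sph^d$. They raised the question of an explicit constant with optimal dependence on $d$. We prove their estimate with a computable universal constant and with weights $d^{-1}$, $d^{-1}$, $d^{-5/2}$, $d^{-5}$ on the four terms of the distance. For volume-normalized metrics all four orders are optimal. The key estimate is proved by optimal transport. We also prove constructive stability of the $\sigma_k$-curvature inequality on the sphere for all $2\le k<d/2$, assuming only $(k-1)$-admissibility.
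\end{abstract}

\maketitle

\section{Introduction}

Let $g_*$ be the round metric and $d\omega$ the uniform \emph{probability} measure on $\Sph^d$. The norms $\|\cdot\|_p$ refer to $d\omega$. Fix $2\le k<d/2$ and write
\[
g=u^{\frac{4k}{d-2k}}g_*,\qquad 0<u\in C^\infty(\Sph^d),\qquad q=\frac{2kd}{d-2k}.
\]
We call $u$ \emph{normalized} if $\|u\|_q=1$, that is, if $g$ and $g_*$ have the same volume. A M\"obius transformation $\Psi$ acts by $(u)_\Psi=J_\Psi^{1/q}\,u\circ\Psi$. Let $\sigma_j(g)$ be the $j$-th elementary symmetric function of the eigenvalues of the Schouten tensor. For normalized $u$ define the M\"obius invariant relative deficits
\[
\delta_j=\frac{\int\sigma_j(g)\,d\mathrm{vol}_g}{\int\sigma_j(g_*)\,d\mathrm{vol}_{g_*}}-1 .
\]

\subsection*{Known results}
Let $k=2$, $d\ge5$ and $\sigma_1(g)>0$. The main theorem of Frank and Peteranderl \cite{FP} states that, for some $c_d>0$,
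\begin{equation}\label{FP}
\tfrac{d(d-1)}8|\Sph^d|^{4/d}\,\delta_2\ \ge\ c_d\inf_{\lambda\in\R,\Psi}\Big(\|\lambda(u)_\Psi-1\|_{W^{1,2}}^2+\|\lambda(u)_\Psi-1\|_{W^{1,4}}^4\Big).
\end{equation}
In this formula only, the norms use the unnormalized surface measure. As noted in \cite[Section 5.1]{FP}, their proof gives the stronger version in which $u$ is normalized and $\lambda=1$. The constant comes from a compactness argument. At the end of \cite[Section 1.4]{FP} they raise the question of an explicit constant with optimal dependence on $d$.

Since then, K\"onig and Peteranderl \cite{KP} have treated $d=3$, and Wu \cite{Wu} has treated nonround positive Einstein manifolds. Peteranderl \cite{P} proved stability for all $2\le k<d/2$ on locally conformally flat manifolds, assuming $\sigma_1,\dots,\sigma_k>0$. His constant is also non-constructive. He leaves dimensional control open, and he asks whether $\sigma_1,\dots,\sigma_{k-1}>0$ suffices. For first-order Sobolev inequalities the optimal dimensional dependence is known, by Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} for $p=2$ and by Zhou and Zou \cite{ZZ} for $p>1$.

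\subsection*{New results}

\begin{theorem}\label{main}
There is a computable universal constant $\beta>0$ with the following property. Let $k=2$, $d\ge5$, and let $u$ be normalized with $\sigma_1(g)>0$. Then there is a M\"obius transformation $\Psi$ such that $U=(u)_\Psi$ satisfies
\[
\delta_2\ \ge\ \beta\left(\frac{\|U-1\|_2^2+\|U-1\|_4^4}{d}+\frac{\|\nabla U\|_2^2}{d^{5/2}}+\frac{\|\nabla U\|_4^4}{d^{5}}\right).
\]
\end{theorem}

\begin{theorem}[Optimality]\label{opt}
Let $k=2$. The functions $u$ below are normalized and have $\sigma_1(g)>0$.
\begin{enumerate}
\item[(a)] There are universal $c,C>0$ such that, for all large $d$ and $d^{-4}\le\eps\le1$, some $u$ satisfies
\[
\delta_2\le Cd^{-1}\eps\log(2/\eps),\qquad \inf_\Psi\|\nabla(u)_\Psi\|_4^4\ge c\,\eps d^4 .
\]
If $\eps=1$, it also satisfies $\inf_\Psi\|(u)_\Psi-1\|_1\ge c$.
\item[(b)] For each $\tau>0$ there is $c_\tau>0$ such that, for all large $d$, some $u$ has $\delta_2\le\tau/d$ and, for every $\Psi$,
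\[
\|(u)_\Psi-1\|_2\ge\tfrac12\qquad\text{or}\qquad\|\nabla(u)_\Psi\|_2^2\ge c_\tau d^{3/2}.
\]
\end{enumerate}
\end{theorem}

By (a) with $\eps=1$, none of the weights $d^{-1},d^{-1},d^{-5}$ can be improved, even if all other terms are dropped. By (b) with $\tau=\beta/8$, any bound $\delta_2\ge\inf_\Psi(\beta d^{-1}\|U-1\|_2^2+b_d\|\nabla U\|_2^2)$ with fixed $\beta>0$ forces $b_d=O(d^{-5/2})$. The second variation alone would suggest $d^{-2}$ for this term.

\begin{corollary}\label{cor}
Let $c_d$ be the best constant in \eqref{FP}, and let $c_d'$ be the best constant in its normalized version with $\lambda=1$. With universal $c,C>0$, for all $d\ge5$,
\[
\frac c{d^3}\le|\Sph^d|^{1-\frac4d}\,c_d'\le\frac C{d^3},\qquad\quad
\frac c{d^3}\le|\Sph^d|^{1-\frac4d}\,c_d\le\frac{C\log d}{d^3}.
\]
\end{corollary}

The last result answers Peteranderl's question about the larger cone in the case of the sphere. It also makes the constant computable and polynomial in $d$.

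\begin{theorem}\label{allk}
For each $k\ge2$ there is a computable $\beta_k>0$ with the following property. Let $d>2k$, and let $u$ be normalized with $\sigma_1(g),\dots,\sigma_{k-1}(g)>0$. Then, for some $U=(u)_\Psi$,
\[
\delta_k\ \ge\ \beta_k\left(\frac{\|U-1\|_2^2+\|U-1\|_{2k}^{2k}}{d}+\frac{\|\nabla U\|_2^2}{d^{3-1/k}}+\frac{\|\nabla U\|_{2k}^{2k}}{d^{3k}}\right).
\]
\end{theorem}

``Computable'' means that the constants can be traced through the proof from the explicit constant of \cite{DEFFL}; we do not evaluate them. We do not decide whether the logarithm in Corollary \ref{cor} is needed, and we do not claim that the weights are optimal for $k\ge3$.

\subsection*{Method}
Theorem \ref{allk} is deduced from the stability of the Sobolev inequality. For $k=2$, such a reduction was used qualitatively in \cite{FP}, and quantitatively on nonround backgrounds in \cite{Wu}. Here it gives $d^{-6}$ for the quartic gradient term. To reach $d^{-5}$ one cannot discard the second-order term of the energy, and must instead bound it below with the exact leading coefficient (Proposition \ref{key}). We do this by completing a square with a vector field built from a Brenier map.

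\section{Notation and quoted results}

Constants $c,C$, and those in $\lesssim$ and $O(\cdot)$, depend only on $k$ unless stated otherwise. For $k=2$ they are universal. For normalized $u$ put
\[
g=v^{-2}g_*,\qquad w=v^{-\frac{d-2}2},\qquad d\nu=v^{-d}\dw,\qquad p=\nabla v,\qquad P=|p|^2=|\nabla_g\log v|_g^2 .
\]
Operators without subscript refer to $g_*$. Then $\nu$ is a probability measure, and
\begin{equation}\label{dict}
w^2\dw=v^2\dn,\qquad|\nabla w|^2\dw=\big(\tfrac{d-2}2\big)^2P\dn,\qquad|\nabla u|^{2k}\dw=\big(\tfrac{d-2k}{2k}\big)^{2k}P^k\dn .
\end{equation}
Let $A=d(d-2)/4$, $2^*=2d/(d-2)$ and $\|f\|_*^2=A^{-1}\|\nabla f\|_2^2+\|f\|_2^2$. The sharp Sobolev inequality is $\|f\|_{2^*}\le\|f\|_*$. Both norms are invariant under $f\mapsto J_\Psi^{1/2^*}f\circ\Psi$. We have
\begin{gather}
\sigma_1=v\Delta v-\tfrac d2P+\tfrac d2v^2=\frac{2v^2}{d-2}\,\frac{-\Delta w+Aw}{w},\label{sigma}\\
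1+\delta_1=\|w\|_*^2=\int\Big(\tfrac{d-2}dP+v^2\Big)\dn.\label{delta1}
\end{gather}
By the inequalities of Sobolev and H\"older, every Lipschitz function $\chi$ satisfies
\begin{equation}\label{Q}
\mathcal Q(\chi):=\|\chi w\|_*^2-\int\chi^2\dn\ge0 .
\end{equation}

We use the following results.

\smallskip\noindent\textbf{(A)} If $\sigma_1,\dots,\sigma_{k-1}>0$, then
\[
(1+\delta_k)^{\frac1{d-2k}}\ge(1+\delta_j)^{\frac1{d-2j}}\ge1\qquad(1\le j\le k).
\]
For $k=2$ this is due to Guan--Wang \cite{GuW} and Ge--Wang \cite{GeW}; see \cite[(2.1)]{FP}. For $k\ge3$ it is due to Ge--Wang--Wei \cite{GWW}, extending \cite{GuW}. Theorem \ref{main} uses only the case $k=2$.

\smallskip\noindent\textbf{(B)} \cite[Theorem 1.1 and Section 2.1]{DEFFL} There is an explicit universal $\beta_0>0$ such that, for $f\in H^1(\Sph^d)$,
\[
\|f\|_*^2-\|f\|_{2^*}^2\ge\frac{\beta_0}d\inf_{\lambda\in\R,\Psi}\|f-\lambda J_\Psi^{1/2^*}\|_*^2 .
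\]

\noindent\textbf{(C)} Case's formula for the total $\sigma_2$-curvature (\cite{Case}; see \cite[Section 1.1]{FP}) reads, in our variables,
\begin{equation}\label{case}
\kappa\delta_2=\int\Big(\sigma_1P+\tfrac12P^2+\tfrac{d-2}2v^2P+\kappa(v^4-1)\Big)\dn,\qquad\kappa=\frac{d(d-1)}{2(d-4)}=\frac d2+O(1).
\end{equation}

\noindent\textbf{(D)} Caffarelli's contraction theorem (\cite{Caf}; see \cite[Theorem 1]{CP}). Let $\gamma$ be the standard Gaussian density on $\R^n$. Let $\rho$ be a smooth positive probability density with finite second moment and $-\nabla^2\log\rho\le L^2I$. Then the Brenier map $T$ from $\rho$ to $\gamma$ is $L$-Lipschitz. Almost everywhere, $\nabla T$ is symmetric and nonnegative, and $\rho=\gamma(T)\det\nabla T$ \cite{McC}.

\section{Proof of Theorem \ref{allk}}\label{secK}

Write $s_j=\sigma_j(g)/\sigma_j(g_*)$, where $\sigma_j(g_*)=2^{-j}\binom dj$. Let $B$ be the Schouten endomorphism of $g$. Its Newton tensors are $\mathcal N_0=I$ and $\mathcal N_j=\sigma_jI-B\mathcal N_{j-1}$. They are divergence free, because $g$ is locally conformally flat. They satisfy $\tr\mathcal N_{j-1}=(d-j+1)\sigma_{j-1}$ and $\tr(B\mathcal N_{j-1})=j\sigma_j$, and our assumption gives $\mathcal N_{j-1}\ge0$ for $j\le k-1$; see \cite{V}.

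Put $\pi=\nabla_g\log v$. The transformation law of the Schouten tensor for $g_*=v^2g$ gives
\[
\nabla_g\pi=B-\tfrac12(v^2+P)I+\pi\otimes\pi,\qquad\nabla_gP=2B\pi+(P-v^2)\pi .
\]
Hence, for a function $h=h(v)$ and an integer $i\ge1$,
\begin{align}
\Div_g(h\,\mathcal N_{j-1}\pi)&=h\Big(j\sigma_j-\tfrac{d-j+1}2(v^2+P)\sigma_{j-1}\Big)+(h+vh')\mathcal N_{j-1}(\pi,\pi),\label{div1}\\
\Div_g(P^i\mathcal N_{j-1}\pi)&=(j+2i)P^i\sigma_j-\tfrac{d-j+1}2(v^2+P)P^i\sigma_{j-1}-2iP^{i-1}\mathcal N_j(\pi,\pi)\notag\\
&\qquad+\big((i+1)P-iv^2\big)P^{i-1}\mathcal N_{j-1}(\pi,\pi).\label{div2}
\end{align}
Recursions of this kind go back to Gonz\'alez \cite{Go}.

\begin{lemma}\label{pos}
For $2\le m\le k$,
\[
1+\delta_m\ge\int v^2s_{m-1}\dn+c\int Ps_{m-1}\dn+c\,d^{1-m}\int P^m\dn .
\]
\end{lemma}

\begin{proof}
For $1\le i\le m$ set
\[
S_i=\int P^i\sigma_{m-i}\dn\ge0,\qquad E_i=\tfrac{d-m+i}2S_i-i\int P^{i-1}\mathcal N_{m-i}(\pi,\pi)\dn .
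\]
For $i<m$, integrate \eqref{div2} with $j=m-i$. The two terms containing $v^2$ are nonpositive, so $2E_i\ge(d-2m)S_i+E_{i+1}$. Also $2E_m=(d-2m)S_m$. Thus $E_1\ge(d-2m)\sum_{i=1}^m2^{-i}S_i$. By \eqref{div1} with $h=1$ and $j=m$,
\[
m\int\sigma_m\dn=\tfrac{d-m+1}2\int v^2\sigma_{m-1}\dn+E_1 .
\]
Divide by $m\sigma_m(g_*)=\frac{d-m+1}2\sigma_{m-1}(g_*)$, keep the terms $i=1$ and $i=m$, and use $d-2m\ge d/(2m+1)$.
\end{proof}

\subsection*{Large deficit}
Suppose $\delta_k\ge1$. Lemma \ref{pos} and \eqref{dict} give $\|\nabla u\|_{2k}^{2k}\lesssim d^{3k-1}\delta_k$. By H\"older's inequality, $\|\nabla u\|_2^2\lesssim d^{3-1/k}\delta_k$. Also $\|u-1\|_2\le\|u-1\|_{2k}\le2$. This proves both Theorem \ref{main} and Theorem \ref{allk} in this case.

\subsection*{Choice of $\Psi$}
From now until the end of Section \ref{secMain} assume $\delta_k\le1$, and put
\[
D=d\,\delta_k .
\]
Since $\frac{d-2j}{d-2k}\le2k-1$, (A) gives $0\le\delta_j\lesssim D/d$ for $1\le j\le k$. By (B), after a M\"obius transformation we have $\|w-\lambda\|_*^2\lesssim D$ for some constant $\lambda$. (If $\delta_1=0$, use the equality case of the Sobolev inequality.) We may take $\lambda=\int w\dw>0$, which is the best choice. Then $|1-\lambda|\le\|w-\lambda\|_{2^*}\le\|w-\lambda\|_*$, so
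\begin{equation}\label{close}
\|w-1\|_{2^*}^2\le\|w-1\|_*^2\lesssim D .
\end{equation}
We fix this transformation and write $u$ for $U$. With $b=\min\{(w-1)^2,1\}$ we have
\begin{equation}\label{basic}
\int(P+b)\dn\lesssim D,\qquad\omega(w<\tfrac12)\lesssim D,\qquad1-CD\le\int v^2\dn\le1 .
\end{equation}
Indeed, $d\nu\lesssim d\omega$ on $\{w\le2\}$, and $\nu(w>2)\le\min\{1,(2\|w-1\|_{2^*})^{2^*}\}\lesssim D$. The other bounds follow from \eqref{close}, \eqref{dict}, \eqref{delta1} and H\"older's inequality.

\begin{lemma}\label{top}
$\int P^k\dn\lesssim d^{k-1}D$.
\end{lemma}

\begin{proof}
We prove by induction on $m\le k$ that
\[
\int Ps_{m-1}\dn+d^{1-m}\int P^m\dn\lesssim D .
\]
The case $m=1$ is in \eqref{basic}. Let $m\ge2$. Fix a smooth $\zeta=\zeta(v)\in[0,1]$ that equals $1$ for $v\le2$ and $0$ for $v\ge3$. For $1\le j\le m-1$ we have $0\le\mathcal N_{j-1}\le(d-j+1)\sigma_{j-1}I$. So \eqref{div1} with $h=\zeta v^{2(m-j)}$ gives
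\[
\int\zeta v^{2(m-j)}s_j\dn=\int\zeta v^{2(m-j+1)}s_{j-1}\dn+O\Big(\int Ps_{j-1}\dn\Big).
\]
By the induction hypothesis, $\int v^2s_{m-1}\dn\ge\int\zeta v^{2m}\dn-CD$. Next,
\[
\zeta v^{2m}\ge1+m(v^2-1)-mv^21_{\{v>2\}},\qquad\int_{\{v>2\}}v^2\dn\le\omega(w<\tfrac12).
\]
By \eqref{basic}, therefore, $\int v^2s_{m-1}\dn\ge1-CD$. Lemma \ref{pos} completes the induction.
\end{proof}

Where $w$ is bounded, \eqref{close} improves by a factor $d$. (Cutting the range of the function is also a main idea in \cite{DEFFL}.)

\begin{lemma}\label{low}
For $K\ge1$ we have $\int_{\{w<K\}}P\dn\lesssim KD/d$. Equivalently, $\int_{\{w<K\}}|\nabla w|^2\dw\lesssim KdD$.
\end{lemma}

\begin{proof}
For $d=5$ use \eqref{basic}. Otherwise $a=4/(d-2)\le1$, so $w^a-1\le a(w-1)$. Let $F=(w-K)_+$. Subtracting $\mathcal Q(F/w)\ge0$ from $\mathcal Q(1)=\delta_1$ gives
\[
A^{-1}\int_{\{w<K\}}|\nabla w|^2\dw\le\delta_1+\int(w^2-F^2)(w^a-1)\dw .
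\]
As a function of $w$, the quantity $w^2-F^2$ is nonnegative, $2K$-Lipschitz, and equal to $1$ at $w=1$. So the last integrand is at most $a(w-1)+2aK(w-1)^2$. Now use $\int w\dw\le1$ and \eqref{close}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allk}]
We have $u=w^\vartheta$, where $\vartheta=\frac{d-2k}{k(d-2)}>0$ satisfies $0<\frac1k-\vartheta\le\frac2{d-2}$. Thus $|u-1|\le\min\{|w-1|,|w-1|^{1/k}\}$, and \eqref{close} gives $\|u-1\|_2^2+\|u-1\|_{2k}^{2k}\lesssim D$. Lemma \ref{top} gives $\|\nabla u\|_{2k}^{2k}\lesssim d^{3k-1}D$.

It remains to bound $\|\nabla u\|_2$. Testing $-\Delta w+Aw>0$ with $(w^{-1}-2)_+$ gives
\[
\int_{\{w<1/2\}}|\nabla\log w|^2\dw\le A\,\omega(w<\tfrac12)\lesssim d^2D .
\]
We integrate $|\nabla u|^2\le w^{2\vartheta-2}|\nabla w|^2$ over four regions.
\begin{itemize}
\item The region $w\le d^{-1/2}$ contributes $\lesssim d^{-\vartheta}d^2D$, by the last estimate.
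\item The region $d^{-1/2}<w<1$ contributes $\lesssim d^{1-\vartheta}dD$, by Lemma \ref{low}.
\item The region $1\le w<\sqrt d$ contributes $\lesssim d^{3/2}D$, by Lemma \ref{low}.
\item The region $w\ge\sqrt d$ contributes $\lesssim d^{-1/2}d^2D$, by \eqref{close}.
\end{itemize}
Since $d^{-\vartheta}\lesssim d^{-1/k}$, we get $\|\nabla u\|_2^2\lesssim d^{2-1/k}D$.
\end{proof}

\section{A transport lemma}

Let $\rho$ be a probability density on $\R^n$, $n\ge2$, with finite second moment and $\sqrt\rho\in H^1$. Put $\xi=-\nabla\rho/\rho$ and $I_\theta(\rho)=\int|\xi-\theta x|^2\rho$ for $\theta\in\{0,1\}$. The Gaussian logarithmic Sobolev inequality says that
\[
\Lambda(\rho):=\tfrac12I_1(\rho)-\int\rho\log\frac\rho\gamma=\tfrac12I_0(\rho)-\int\rho\log\rho-n-\tfrac n2\log2\pi\ \ge0 .
\]
For a positive definite matrix $H$ let $\Theta(H)=\tr H-n-\log\det H\ge0$. Since $\log\lambda\le\lambda/2$, we have $|H|_{\rm op}\le2+2\Theta(H)$.

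\begin{lemma}\label{transport}
Let $\eps(\rho)=\Lambda(\rho)+n^{-1}\min\{I_0(\rho),I_1(\rho)\}$.
\begin{enumerate}
\item[(a)] $\int(|\xi|-\sqrt n)^2\rho\le4\Lambda(\rho)+4$.
\item[(b)] There are a Lipschitz gradient map $T$ with $0\le\nabla T\le nI$ and a set $G\subset\{\rho>0\}$ such that
\[
\int_{G^c}\rho\le\frac{2\eps(\rho)}n,\qquad\int_G\big(|T-\xi|^2+\Theta(\nabla T)\big)\rho\lesssim\eps(\rho),\qquad\gamma(T)\det\nabla T\ge\frac\rho4\ \text{ a.e. on }G.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\theta$ so that $J=I_\theta(\rho)$ is the smaller of the two values. Let $\rho_t$ solve $\partial_t\rho_t=\Delta\rho_t+\theta\Div(x\rho_t)$ with $\rho_0=\rho$, and let $\xi_t=-\nabla\log\rho_t$. This is the heat flow if $\theta=0$ and the Ornstein--Uhlenbeck flow if $\theta=1$. Along it, $I_\theta$ does not increase and $\int\rho_t\log(\rho_t/\gamma^\theta)$ has derivative $-I_\theta(\rho_t)$; see \cite{BGL}. Hence
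\begin{equation}\label{flow}
\Lambda(\rho_t)\le\Lambda(\rho)+tJ .
\end{equation}
Let $\mathsf P_t$ be the associated symmetric Markov semigroup on $L^2(\gamma^\theta dx)$, and let $F=\sqrt{\rho/\gamma^\theta}$. Since $\sqrt{\mathsf P_tF^2}\ge\mathsf P_tF$, the spectral theorem gives
\begin{equation}\label{hell}
\int(\sqrt\rho-\sqrt{\rho_t})^2\le2\langle F,(1-\mathsf P_t)F\rangle\le2t\int|\nabla F|^2\gamma^\theta=\tfrac12tJ .
\end{equation}

For $t\le\frac12$, the density $\rho_t$ is the convolution of a probability measure with a Gaussian of variance at least $t$. So $-\nabla^2\log\rho_t\le t^{-1}I$. By (D), the Brenier map $T_t$ from $\rho_t$ to $\gamma$ is $t^{-1/2}$-Lipschitz. The Monge--Amp\`ere equation, together with $\int\xi_t\cdot T_t\,\rho_t=\int(\tr\nabla T_t)\rho_t$ and $\int|T_t|^2\rho_t=n$, gives
\begin{equation}\label{CE}
\Lambda(\rho_t)=\int\Big(\tfrac12|\xi_t-T_t|^2+\Theta(\nabla T_t)\Big)\rho_t .
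\end{equation}
This is the identity behind Cordero-Erausquin's proof of the logarithmic Sobolev inequality \cite{CE}. It was combined with Caffarelli's theorem in \cite{IM}.

(a) Since $\int(|x|-\sqrt n)^2\gamma\le2$, \eqref{CE} gives $\int(|\xi_t|-\sqrt n)^2\rho_t\le4\Lambda(\rho_t)+4$. As $t\to0$ we have $\rho_t\to\rho$ in $W^{1,1}$. Conclude by \eqref{flow} and Fatou's lemma along a subsequence.

(b) Take $t=n^{-2}$, $T=T_t$ and $G=\{0<\rho\le4\rho_t\}$. Off $G$ we have $\rho\le4(\sqrt\rho-\sqrt{\rho_t})^2$, so \eqref{hell} gives the first assertion. The third follows from the Monge--Amp\`ere equation. For the second, let $\bar\rho=(\rho+\rho_t)/2$. Then
\[
\frac{I_0(\rho)+I_0(\rho_t)}2-I_0(\bar\rho)=\frac12\int\frac{\rho\rho_t}{\rho+\rho_t}|\xi-\xi_t|^2\ge\frac1{10}\int_G|\xi-\xi_t|^2\rho .
\]
By $\log x\le x-1$ and \eqref{hell},
\[
\frac12\int\Big(\rho\log\frac\rho{\bar\rho}+\rho_t\log\frac{\rho_t}{\bar\rho}\Big)\le\frac12\int\frac{(\rho-\rho_t)^2}{\rho+\rho_t}\le\frac12tJ .
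\]
So $\Lambda(\bar\rho)\ge0$ and \eqref{flow} imply $\int_G|\xi-\xi_t|^2\rho\le20(\Lambda(\rho)+tJ)\le20\eps(\rho)$. Combine this with \eqref{CE}, \eqref{flow} and $\rho\le4\rho_t$ on $G$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secMain}

Let $k=2$, and keep the normalization of Section \ref{secK}, with $\delta_2\le1$ and $D=d\delta_2$. The first three terms of Theorem \ref{main} were estimated there. By \eqref{dict}, it remains to prove
\begin{equation}\label{goal}
X:=\int P^2\dn\lesssim D .
\end{equation}
Lemma \ref{top} gives $X\lesssim dD$, so we may assume that $d$ exceeds a large universal constant.

\begin{proposition}\label{key}
$\displaystyle\int\big(\sigma_1-\tfrac d2\big)P\dn\ge-\tfrac14X-CD$.
\end{proposition}

\begin{proof}[Proof of \eqref{goal}, given Proposition \ref{key}]
By \eqref{basic}, $\int(v^4-1)\dn\ge2\int(v^2-1)\dn\ge-CD$. So \eqref{case} gives $\int v^2P\dn\lesssim D$. Put $e=P+v^2-1$. Then $v^4-1=(1+v^2)(e-P)$, and \eqref{case} becomes
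\[
\tfrac12X+\int\big(\sigma_1-\tfrac d2\big)P\dn+\kappa\int(1+v^2)e\dn
=\kappa\delta_2+\big(\kappa-\tfrac d2\big)\int P\dn+\big(\kappa-\tfrac{d-2}2\big)\int v^2P\dn .
\]
The right side is $O(D)$. By \eqref{delta1}, $\int e\dn\ge\delta_1\ge0$. Also
\[
\int v^2e\dn\ge\int\Big(\tfrac{(d-4)^2}{d(d-2)}v^2P+v^4-v^2\Big)\dn=\mathcal Q(v)\ge0 .
\]
Proposition \ref{key} now gives $X/4\le CD$.
\end{proof}

We prove Proposition \ref{key} in five steps.

\subsection*{Step 1: localization in scale}
Let $y=-\sqrt d\log v$. Fix a smooth $\eta:\R\to[0,1]$ supported in $[-\frac34,\frac34]$ with $\sum_{j\in\mathbb Z}\eta(\cdot-j)^2=1$. Put
\[
\chi_j=\eta(y-j),\qquad\Omega_j=\{|y-j|\le\tfrac34\},\qquad a_j=e^{j/\sqrt d}.
\]
We need one more piece. Fix a smooth $\phi:\R\to[0,\frac\pi2]$ that equals $0$ on $(-\infty,2]$ and $\frac\pi2$ on $[3,\infty)$. Put
\[
\chi_\star=\chi_0\sin\phi(w),\qquad\Omega_\star=\Omega_0\cap\{w\ge2\},\qquad a_\star=1 .
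\]
For $i\in\mathcal I=\{\star,0,1,2,\dots\}$ define
\[
D_i=d\,\mathcal Q(\chi_i)+\frac1d\int v^2|\nabla\chi_i|^2\dn+\int_{\Omega_i}(P+b)\dn .
\]
We claim that
\begin{equation}\label{sum}
\sum_{i\in\mathcal I}D_i\lesssim D .
\end{equation}
Indeed, every finite smooth family with $\sum\psi_l^2=1$ satisfies
\[
\sum\mathcal Q(\psi_l)=\delta_1+A^{-1}\int\sum v^2|\nabla\psi_l|^2\dn .
\]
Apply this to $(\chi_j)_{j\in\mathbb Z}$, and also to the family in which $\chi_0$ is replaced by the pair $\chi_0\sin\phi(w)$, $\chi_0\cos\phi(w)$. In both cases
\[
\sum v^2|\nabla\psi_l|^2\lesssim dP+d^2P1_{\{w<3\}} .
\]
The integral of the right side is $O(dD)$ by \eqref{basic} and Lemma \ref{low}. Together with \eqref{Q} and \eqref{basic}, this proves \eqref{sum}.

Since $d$ is large, $b=1$ on $\Omega_i$ for $i\in\mathcal I\setminus\{0\}$. On $\Omega_0$ we have $1-\chi_0^2\lesssim y^2\lesssim b$. Hence, for every $i\in\mathcal I$,
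\begin{equation}\label{small}
d\big((a_iv)^2-1\big)^2+(1-\chi_i^2)\lesssim b\le1\qquad\text{on }\Omega_i .
\end{equation}
In particular $v\lesssim1$ on $\Omega_i$.

\subsection*{Step 2: lifting to $\R^{d+1}$}
Fix $i\in\mathcal I$ with $\chi_i\not\equiv0$, and write $\chi=\chi_i$, $a=a_i\ge1$. Put
\[
n=d+1,\qquad N=a^2n,\qquad f=\chi w,\qquad z=(av)^2,\qquad\mu=a^2\int f^2\dw=\int z\chi^2\dn .
\]
Then $\mu\lesssim1$. Moreover $\mu\le1$ if $i=0$, and $\mu\lesssim\nu(\Omega_i)\le D_i$ if $i\ne0$.

Let $R_N(r)$ be the probability density on $(0,\infty)$ proportional to $r^{N-1}e^{-r^2/2}$. Under it, $\mathbb Er^2=N$, $\mathbb Er^{-2}=1/(N-2)$ and $\mathbb E(r-\sqrt N)^2\le2$. In polar coordinates $x=r\omega$, define a probability density $\rho$ on $\R^n$ by
\begin{equation}\label{rho}
\rho\,dx=h(\omega)\dw\,R_N(r)\,dr,\qquad h=\frac{a^2f^2}\mu=\frac{z\chi^2v^{-d}}\mu .
\end{equation}
It satisfies the assumptions of Lemma \ref{transport}. The radial and tangential parts of $\xi=-\nabla\log\rho$ are
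\[
\xi\cdot\omega=r-\frac{N-n}r,\qquad\xi^\top=-\frac{2\nabla f}{rf}.
\]
We claim that
\begin{equation}\label{budget}
\mu\,\eps(\rho)\lesssim D_i .
\end{equation}

First let $\rho^0$ be the radial density obtained by replacing $h$ with $1$, and put $\lambda=1-a^{-2}=(N-n)/N$. Then
\[
\tfrac12I_1(\rho^0)=\frac{(N-n)^2}{2(N-2)}\le\frac{\lambda(N-n)}2+\lambda .
\]
The formula for the relative entropy of two Gamma laws and the bound $(\log\Gamma)''(s)\ge s^{-1}+\frac12s^{-2}$ give
\[
\int\rho^0\log\frac{\rho^0}\gamma=\int_{n/2}^{N/2}\big(s-\tfrac n2\big)(\log\Gamma)''(s)\,ds\ge\frac{N-n}2-d\log a-\frac\lambda2 .
\]
Subtracting, $\Lambda(\rho^0)\le d\log a-\frac{d-2}2\lambda$. By the product structure \eqref{rho},
\[
\Lambda(\rho)=\Lambda(\rho^0)+\frac{2a^2}{\mu(N-2)}\|\nabla f\|_2^2-\int h\log h\dw .
\]
We have $N-2\ge a^2(d-1)$, $\mu\lambda=\mu-\|f\|_2^2$ and $h=a^d\chi^2z^{-(d-2)/2}/\mu$. Therefore
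\[
\mu\Lambda(\rho)\le\frac{2\|\nabla f\|_2^2}{d-1}+\frac{d-2}2\Big(\|f\|_2^2+\int\chi^2(z\log z-z)\dn\Big)-\int z\chi^2\log\chi^2\dn+\mu\log\mu .
\]
Using $z\log z-z\le(z-1)^2-1$ and $-\chi^2\log\chi^2\le1-\chi^2$, we obtain
\[
\mu\Lambda(\rho)\le\frac{d-2}2\mathcal Q(\chi)+\frac{2\|\nabla f\|_2^2}{d(d-1)}+\int_{\Omega_i}\Big(\frac d2(z-1)^2+z(1-\chi^2)\Big)\dn+\mu\log\mu .
\]
By \eqref{dict}, $d^{-2}\|\nabla f\|_2^2\lesssim D_i$. With \eqref{small} and the bounds on $\mu$, this gives $\mu\Lambda(\rho)\lesssim D_i$.

Next, $\frac\mu n\int|\xi^\top|^2\rho\lesssim d^{-2}\|\nabla f\|_2^2\lesssim D_i$. If $i=0$, then $N=n$ and the left side equals $\mu I_1(\rho)/n$. If $i\ne0$, we use
\[
\int(\xi\cdot\omega)^2\rho=\frac{n^2}N+\frac{2(N-n)^2}{N(N-2)}\le n+2
\]
and $\mu\lesssim D_i$ to get $\mu I_0(\rho)/n\lesssim D_i$. This proves \eqref{budget}.

\subsection*{Step 3: large gradients are rare}
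The set
\[
\mathcal R=\{r:\ |r-\sqrt N|\le4,\ R_N(r)\ge\tfrac1{32}\}
\]
has $R_N$-probability at least $1-\frac18-\frac14>\frac12$. For $r\in\mathcal R$ we have, on $\{\chi>0\}$,
\[
\alpha:=\frac{rv}{\sqrt n}=1+O(d^{-1/2}),\qquad
\hat p:=\frac{\xi^\top(r\omega)}{\sqrt n}=\frac1\alpha\Big(\frac{d-2}np-\frac{2v\nabla\chi}{n\chi}\Big).
\]
Consequently
\begin{equation}\label{phat}
\int\chi^2|\hat p-p|^2\dn\lesssim D_i/d\qquad(r\in\mathcal R).
\end{equation}
Let $i\ne0$. Lemma \ref{transport}(a), \eqref{budget} and $\mu\lesssim D_i$ give $\mu\int(|\xi^\top|/\sqrt n-1)_+^2\rho\lesssim D_i/d$. Restricting to $r\in\mathcal R$ and using \eqref{phat}, we find $\int\chi_i^2(|p|-1)_+^2\dn\lesssim D_i/d$. On $\{w\ge3\}$ we have $\chi_\star^2+\sum_{j\ge1}\chi_j^2=1$. Summing over $i$, and using Lemma \ref{low} on $\{w<3\}$, we get
\[
\int_{\{|p|>2\}}P\dn\lesssim D/d .
\]
From now on we add $d\int_{\{|p|>2\}}\chi_i^2P\dn$ to $D_i$. The estimate \eqref{sum} remains true.

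\subsection*{Step 4: the vector field}
Now let $i=j\ge0$ be an integer, and take $T$ and $G$ from Lemma \ref{transport}(b). By Fubini's theorem and \eqref{budget}, we can fix $r\in\mathcal R$ with two properties. First, the pointwise assertions of that lemma hold at $r\omega$ for almost every $\omega$. Second, with $G_r=\{\omega:r\omega\in G\}$,
\begin{equation}\label{slice}
d\int_{G_r^c}\chi^2\dn+\int_{G_r}\chi^2\big(|T-\xi|^2+\Theta\big)\dn\lesssim D_j .
\end{equation}
Here and below, $T$, $\xi$, $H=\nabla T$ and $\Theta=\Theta(H)$ are evaluated at $r\omega$.

Fix a smooth, bounded, concave, nondecreasing function $\varrho$ on $[0,\infty)$ with $\varrho(t)=t$ for $t\le7$. Let $\Pi(x)=\varrho(|x|)x/|x|$. Its Jacobian is symmetric, with $0\le\nabla\Pi\le I$. Define
\[
Q(\omega)=\Pi\big(T(r\omega)/\sqrt n\big),\qquad Y=Q-(Q\cdot\omega)\omega,\qquad M=v\nabla Y,\qquad Z=p-Y .
\]
Then $Y$ is a Lipschitz tangent field on $\Sph^d$. For a tangent vector $\zeta$,
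\[
M\zeta=v\nabla_\zeta Y=\alpha\,(\nabla\Pi\,H\zeta)^\top-v(Q\cdot\omega)\zeta .
\]
Recall that $0\le H\le nI$. In particular $\tr(\nabla\Pi\,H)\ge0$, and the tangential trace of $\nabla\Pi\,H$ differs from its full trace by at most $n$. Hence, almost everywhere on $\Omega_j$,
\begin{equation}\label{crude}
|Y|\lesssim1,\qquad|M|_{\rm op}\lesssim d,\qquad\tr M\ge-Cd .
\end{equation}

Define the good set
\[
\mathcal G=\{\omega\in G_r:\ |p|\le2,\ |\hat p-p|\le1,\ |T-\xi|\le\sqrt n\}.
\]
Since $r\in\mathcal R$, we have $|\xi\cdot\omega|\le2\sqrt n$. So $|T|\le6\sqrt n$ on $\mathcal G$, and $\Pi$ is the identity near $T/\sqrt n$. On $\mathcal G$, therefore,
\[
Y-\hat p=(T-\xi)^\top/\sqrt n,\qquad|M|_{\rm op}\lesssim1+\Theta .
\]
From \eqref{phat}, \eqref{slice}, Markov's inequality and the enlarged definition of $D_j$, we obtain
\begin{equation}\label{errors}
d\int_{\mathcal G^c}\chi^2(1+P)\dn+d\int\chi^2|Z|^2\dn+\int_{\mathcal G}\chi^2\Theta\dn\lesssim D_j .
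\end{equation}

On $\mathcal G$ we also have the sharp trace bound
\begin{equation}\label{trace}
\tr M\ge\tfrac d2\big(1+|Y|^2-v^2\big)+\log\chi^2-C(1+\Theta).
\end{equation}
To prove it, note that $\rho(r\omega)=hR_N(r)/(|\Sph^d|r^d)$, with $h\gtrsim\chi^2v^{-d}$ and $R_N(r)\ge\frac1{32}$. By Stirling's formula, $|\Sph^d|\,n^{d/2}(2\pi e)^{-n/2}\lesssim1$. Hence
\[
(2\pi)^{n/2}\rho(r\omega)\gtrsim\chi^2e^{-n/2}\alpha^{-d}.
\]
Since $\gamma(T)\det H\ge\rho/4$ and $\alpha\gtrsim1$, this gives $\det(\alpha H)\gtrsim\chi^2e^{(|T|^2-n)/2}$. Thus
\[
\tr(\alpha H)\ge n+\log\det(\alpha H)\ge\tfrac12(n+|T|^2)+\log\chi^2-C .
\]
Put $\tau=T\cdot\omega/\sqrt n$. Then $|T|^2=n(|Y|^2+\tau^2)$ and $\tr M=\tr(\alpha H)-\alpha\,\omega\cdot H\omega-d\,v\tau$. Now \eqref{trace} follows from $\tau^2-2v\tau\ge-v^2$ and $|H|_{\rm op}\le2+2\Theta$.

\subsection*{Step 5: completing the square}
The function $\chi^2=\chi_j^2$ is a function of $v$. Put $\ell=v\,\partial_v(\chi^2)$, so that $|\ell|\lesssim\sqrt d\,\chi$. Use \eqref{sigma} and $(\Delta v)\,p=\Div(p\otimes p-\frac12PI)$, and integrate by parts. This gives
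\begin{align*}
\int\chi^2\sigma_1\,p\cdot Y\dn&=\int\Big(\chi^2\big(\tfrac12P\tr M-Mp\cdot p+\tfrac d2v^2p\cdot Y\big)-\tfrac12(\chi^2+\ell)P\,p\cdot Y\Big)\dn,\\
\int\chi^2\sigma_1|Y|^2\dn&=\int\Big(\chi^2\big(\tfrac d2(P+v^2)|Y|^2-2Mp\cdot Y\big)-(\chi^2+\ell)P|Y|^2\Big)\dn .
\end{align*}
Since $\sigma_1>0$, we have $\sigma_1P\ge\sigma_1(2p\cdot Y-|Y|^2)$. Therefore
\begin{align*}
\int\chi^2\big(\sigma_1-\tfrac d2\big)P\dn\ \ge{}&\int\chi^2P\Big(\tr M-\tfrac d2(1+|Y|^2-v^2)\Big)\dn-\frac d2\int\chi^2v^2|Z|^2\dn\\
&-2\int\chi^2Mp\cdot Z\dn-\int(\chi^2+\ell)P\,Y\cdot Z\dn .
\end{align*}
We estimate the four terms using \eqref{errors} and $\int_{\Omega_j}P\dn\le D_j$.
\begin{itemize}
\item On $\mathcal G$, the first integrand is at least $-C(P1_{\Omega_j}+\chi^2\Theta)$, by \eqref{trace} and $P\le4$. Off $\mathcal G$ it is at least $-Cd\chi^2P$, by \eqref{crude}. So the first term is at least $-CD_j$.
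\item The second term is at least $-CD_j$, since $v\lesssim1$ on $\Omega_j$.
\item We have $|Mp\cdot Z|\lesssim P+|Z|^2+\Theta$ on $\mathcal G$, and $|Mp\cdot Z|\lesssim d(1+P)$ on $\Omega_j\setminus\mathcal G$. So the third term is at least $-CD_j$.
\item The fourth integrand is bounded in absolute value by
\[
C\sqrt d\,\chi P|Z|\le\tfrac18P^21_{\Omega_j}+C'd\chi^2|Z|^2 .
\]
\end{itemize}
Altogether,
\[
\int\chi_j^2\big(\sigma_1-\tfrac d2\big)P\dn\ge-\frac18\int_{\Omega_j}P^2\dn-CD_j\qquad(j\ge0).
\]
Each point lies in at most two of these sets $\Omega_j$. By \eqref{sum}, the sum over $j\ge0$ is at least $-X/4-CD$. The functions $\chi_j$ with $j<0$ are supported in $\{w<1\}$. By $\sigma_1>0$ and Lemma \ref{low}, their total contribution is at least $-\frac d2\int_{\{w<1\}}P\dn\ge-CD$. This proves Proposition \ref{key}, and hence Theorem \ref{main}.\qed

\section{Optimality}

Let $k=2$. Passing from $u$ to $(u)_\Psi$ amounts to keeping $g$ and replacing the reference metric $g_*$ by the round metric $\tilde g=(\Psi^{-1})^*g_*$. These round metrics form a copy of hyperbolic $(d+1)$-space. Two of them, $\tilde g$ and $g'$, at distance $s$ are related by
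\begin{equation}\label{round}
\tilde g=(\cosh s+x\sinh s)^{-2}g',
\end{equation}
where $x$ is a Cartesian coordinate function of the unit sphere $(\Sph^d,g')$. All volumes below are divided by $|\Sph^d|$.

\begin{proof}[Proof of Theorem \ref{opt}(a)]
In cylindrical coordinates, $g_*=\cosh^{-2}(t)(dt^2+g_{\Sph^{d-1}})$. The round metrics $g_\pm=\cosh^{-2}(t\mp1)(dt^2+g_{\Sph^{d-1}})$ are at distance $2$. Put $m=(d-2)/2$, write $g_\pm=w_\pm^{2/m}g_*$, and let
\[
g=(w_++\eps^{m/d}w_-)^{2/m}g_* .
\]
By \eqref{sigma}, $\sigma_1(g)>0$.

On $\Sigma_\pm=\{\pm t\ge\frac14\}$, the ratio $w_\mp/w_\pm$ is the $m$-th power of $\cosh(t\mp1)/\cosh(t\pm1)$. The latter function is at most $1-c$ there, and it is bounded in $C^2(\Sph^d)$ uniformly in $d$. Also $\eps^{-m/d}\le d^2$. So, up to conformal factors that are $1+O(e^{-cd})$ in $C^2$, we have $g=g_+$ on $\Sigma_+$ and $g=\eps^{2/d}g_-$ on $\Sigma_-$.

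The complement of $\Sigma_\pm$ has $g_\pm$-volume $O(e^{-cd})$. Hence the neck $\{|t|\le\frac14\}$ has $g$-volume $O(e^{-cd})$. On the neck, $v$ is comparable to $1$ and has $C^2$-norm $O(d)$, so $|\sigma_2(g)|$ is bounded by a fixed power of $d$. After rescaling $g$ to volume one, which multiplies lengths by $1+o(1)$, we get
\[
\delta_2=\frac{1+\eps^{1-4/d}}{(1+\eps)^{1-4/d}}-1+O(e^{-cd})\lesssim\frac{\eps\log(2/\eps)}d .
\]

Let $\tilde g$ be any round reference metric, and let $U=(u)_\Psi$ be the corresponding factor. For one choice of sign, the distance $s$ from $\tilde g$ to $g_\pm$ is at least $1$. Take $x$ as in \eqref{round} with $g'=g_\pm$, and let $E=\Sigma_\pm\cap\{|x|\le\frac14\}$. This set has $g_\pm$-volume $1-o(1)$, so $\nu(E)\ge\eps/3$. Write $g=\tilde v^{-2}\tilde g$. On $E$,
\[
|\nabla_g\log\tilde v|_g\ge(1-o(1))\frac{\sqrt{1-x^2}\,\sinh s}{\cosh s+x\sinh s}-o(1)\ge\frac12 .
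\]
By \eqref{dict}, $\|\nabla U\|_4^4\gtrsim\eps d^4$.

The $\tilde g$-volume of $E$ is at most $(\frac34\cosh1)^{-d}=o(1)$. If $\eps=1$, integrating over the complement of $E$ therefore gives $\int(1-U^q)_+\dw\ge\frac13-o(1)$. Since $1-U^q\le q(1-U)$ and $q\le20$, we get $\|U-1\|_1\gtrsim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}(b)]
Fix a smooth $\theta:\R\to[0,1]$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. For $R\ge1$ and $0<\eps<1$ let
\[
W=\theta(\sqrt d\,\omega_1+R)+\eps d^{-1/2}\big(2+\cos\tfrac{d\,\omega_2}{10}\big),\qquad w=W/\|W\|_{2^*}.
\]
Take $d$ large in terms of $R$ and $\eps$. Then $W\le2$, $\frac12\le\|W\|_{2^*}\le2$, and $v=1+o(1)$ uniformly. Moreover
\[
|\Delta W|\le CRd+0.11\,\eps d^{3/2}<AW .
\]
By \eqref{sigma}, $0<\sigma_1\lesssim d$. Also $|p|\lesssim1/\eps$, so $P\le d$. By H\"older's inequality, $\int v^4\dn\le1$. Hence \eqref{case} gives, with universal constants,
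\[
\delta_2\lesssim\int P\dn\lesssim d^{-2}\|\nabla W\|_2^2\lesssim(R^{-2}+\eps^2)/d .
\]
Fix $R$ and $\eps$, depending only on $\tau$, so that $\delta_2\le\tau/d$.

Let $\tilde g=V^{-2}g_*$ with $V=\cosh s+x\sinh s$, and suppose that the corresponding factor $U$ has $\|U-1\|_2<\frac12$. We claim that $s\lesssim d^{-1/2}$. We may assume $s>0$. On $E=\{|x|\le\frac12\tanh\frac s2\}$ we have $V\ge1+s^2/4$. By Chebyshev's inequality, $\nu(E^c)\lesssim\omega(E^c)\lesssim(d\tanh^2\frac s2)^{-1}$. H\"older's inequality on $E$ and on $E^c$ gives
\[
\tfrac12<\|U\|_1\le(1+s^2/4)^{-d(1-1/q)}+\nu(E^c)^{1/q},
\]
and the claim follows.

By a change of variables,
\[
\|\nabla U\|_2^2=\int V^{-d/2}u^2\big|\nabla\log u+\tfrac{d-4}4\nabla\log V\big|^2\dw .
\]
Consider the set where $-R-2\le\sqrt d\,\omega_1\le-R-1$, $|\omega_2|\le\frac12$ and $|\sin\frac{d\,\omega_2}{10}|\ge\frac12$. Its measure has a positive limit as $d\to\infty$, because the density of $\sqrt d(\omega_1,\omega_2)$ converges in $L^1$ to the Gaussian density. Remove from it the set $\{|x|>K/\sqrt d\}$, whose measure is at most $K^{-2}$. For $K=K(\tau)$ large, the remaining measure is bounded below.

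On the remaining set we have, with constants depending on $\tau$,
\[
V^{-d/2}\gtrsim1,\qquad d\,|\nabla\log V|\lesssim\sqrt d,\qquad|\nabla\log u|\gtrsim d,\qquad u^2\ge w\gtrsim d^{-1/2}.
\]
Thus $\|\nabla U\|_2^2\ge c_\tau d^{3/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The distance in \eqref{FP} is $|\Sph^d|$ times the same expression computed with $d\omega$. So both lower bounds follow from Theorem \ref{main}. It suffices to prove the upper bounds for large $d$. The bound for $c_d'$ follows from Theorem \ref{opt}(a) with $\eps=1$.

For $c_d$ take $\eps=d^{-4}$, so that $\delta_2\lesssim d^{-5}\log d$. If $|\lambda|\ge\frac12$, then $\|\lambda\nabla(u)_\Psi\|_4^4\gtrsim1$. If $|\lambda|<\frac12$, then $\|\lambda(u)_\Psi-1\|_2\ge\frac12$. So the infimum in \eqref{FP} is at least $c|\Sph^d|$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
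\bibitem{Caf} L. A. Caffarelli, \emph{Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. 214 (2000), 547--563.
\bibitem{Case} J. S. Case, \emph{The Frank--Lieb approach to sharp Sobolev inequalities}, Commun. Contemp. Math. 23 (2021), 2050015.
\bibitem{CP} S. Chewi, A.-A. Pooladian, \emph{An entropic generalization of Caffarelli's contraction theorem via covariance inequalities}, C. R. Math. 361 (2023), 1471--1482.
\bibitem{CE} D. Cordero-Erausquin, \emph{Some applications of mass transport to Gaussian-type inequalities}, Arch. Ration. Mech. Anal. 161 (2002), 257--269.
\bibitem{DEFFL} J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank, M. Loss, \emph{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}, Camb. J. Math. (2025); arXiv:2209.08651.
\bibitem{FP} R. L. Frank, J. W. Peteranderl, \emph{The sharp $\sigma_2$-curvature inequality on the sphere in quantitative form}, arXiv:2412.12819.
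\bibitem{GeW} Y. Ge, G. Wang, \emph{On a conformal quotient equation. II}, Comm. Anal. Geom. 21 (2013), 1--38.
\bibitem{GWW} Y. Ge, G. Wang, W. Wei, \emph{Optimal geometric inequalities and fully nonlinear conformal flows}, arXiv:2609.11421.
\bibitem{Go} M. d. M. Gonz\'alez, \emph{Singular sets of a class of locally conformally flat manifolds}, Duke Math. J. 129 (2005), 551--572.
\bibitem{GuW} P. Guan, G. Wang, \emph{Geometric inequalities on locally conformally flat manifolds}, Duke Math. J. 124 (2004), 177--212.
\bibitem{IM} E. Indrei, D. Marcon, \emph{A quantitative log-Sobolev inequality for a two parameter family of functions}, Int. Math. Res. Not. (2014), 5563--5580.
\bibitem{KP} T. K\"onig, J. W. Peteranderl, \emph{An almost-almost-Schur lemma on the 3-sphere}, arXiv:2510.25723.
\bibitem{McC} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.
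\bibitem{P} J. W. Peteranderl, \emph{The sharp $\sigma_k$-curvature inequality on locally conformally flat manifolds in quantitative form}, arXiv:2609.13133.
\bibitem{V} J. A. Viaclovsky, \emph{Conformal geometry, contact geometry, and the calculus of variations}, Duke Math. J. 101 (2000), 283--316.
\bibitem{Wu} W. Wu, \emph{Rigidity, sharp inequalities, and stability for $\sigma_2$-curvature by a reference curvature technique}, arXiv:2609.10523.
\bibitem{ZZ} Y. Zhou, W. Zou, \emph{Gradient stability for the Sobolev inequality with optimal dimensional dependence}, arXiv:2611.16946.
\end{thebibliography}

\end{document}
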